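\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\title{Straight-line flows of processes with a Gaussian component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A process $(X_t)_{0\le t\le1}$ in $\R^d$ induces a deterministic flow with velocity $\E[\dot X_t\mid X_t=x]$. Diffusion models and flow matching generate samples by integrating this flow, and one Euler step is exact when the flow is straight. Tsimpos, Sharp and Marzouk asked which processes have a straight flow. They found examples for Gaussian endpoints and obstructions for well-separated modes. We prove that, if the process contains an independent additive Gaussian term during some time interval, the Jacobian matrix of a straight flow has eigenvalues that are constant in space. A Gaussian source can then only be sent to a Gaussian target, whatever the coupling and the interpolation. We also determine the linear stochastic interpolants with independent, square-integrable endpoints whose flow is straight: apart from the collapse to a point, they join Gaussian laws. Finally, the trajectories of a diffusion model span a finite-dimensional space of functions of time only if the data are Gaussian.
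\end{abstract}

\section{Introduction}

Probability flow samplers, flow matching, rectified flows and stochastic interpolants all move one probability law to another along the solutions of an ordinary differential equation (see \cite{song,lipman,liu,abv}).

Let $X=(X_t)_{0\le t\le1}$ be a process in $\R^d$ with absolutely continuous paths, and let $P_t$ be the law of $X_t$. Its velocity field and its flow are given by
\begin{equation}\label{flow}
v_t(x)=\E[\dot X_t\mid X_t=x],\qquad \partial_t\phi_t=v_t\circ\phi_t,\qquad \phi_0=\id .
\end{equation}
When this equation is well posed, $\phi_t$ maps the source $P_0$ to $P_t$. One evaluation of the velocity yields an exact sample of the target $P_1$ if the flow is \emph{straight}, that is, if
\begin{equation}\label{straightflow}
\phi_t(x)=(1-t)x+tT(x).
\end{equation}

\begin{enumerate}
\item[\textbf{(1)}] For the process $X_t=(1-t)X_0+tX_1$, straightness is a property of the coupling of the endpoints.
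\begin{enumerate}
\item[\textbf{(a)}] The flow is straight when $X_1=T(X_0)$ and $T$ is the optimal transport map, since the segments do not cross \cite{mccann}. This construction presupposes the map that one wishes to compute.
\item[\textbf{(b)}] Conversely, a straight flow forces the coupling to be deterministic; see Liu, Gong and Liu \cite{liu} and Tsimpos and Marzouk \cite{tm}.
\item[\textbf{(c)}] The rectification procedure of \cite{liu} modifies the coupling iteratively. Its second flow can fail to be straight even for a Gaussian mixture target \cite{pham}.
\end{enumerate}
\item[\textbf{(2)}] One may instead keep the coupling and change the paths, for instance by changing the schedule or adding Gaussian noise. Tsimpos and Marzouk \cite{tm} listed the characterization of straight flows, especially for stochastic interpolants, as an open direction. Tsimpos, Sharp and Marzouk \cite{tsm} then asked which processes with independent endpoints of given laws have a straight flow, and gave answers at two extremes.
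\begin{enumerate}
\item[\textbf{(a)}] If $P_0$ and $P_1$ are non-degenerate Gaussian laws, the process
\begin{equation}\label{tsmexample}
X_t=(1-t)X_0+tX_1+\sqrt{2t(1-t)}\,Z
\end{equation}
has a straight flow for a suitable independent Gaussian vector $Z$.
\item[\textbf{(b)}] No sufficiently regular process has a straight flow for certain laws $P_0=P_1$ with disconnected support. On the line, they also rule out targets with two sufficiently well-separated modes.
\end{enumerate}
\end{enumerate}

These results leave open what happens between the extremes, for example when the target is unimodal but not Gaussian, or has overlapping modes. We therefore look for the pairs $(P_0,P_1)$ that can be joined by a process $X$ such that:
\begin{enumerate}
\item[(a)] $X$ contains an independent additive Gaussian term, or is a linear combination of independent endpoints;
\item[(b)] the flow of $X$ is straight.
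\end{enumerate}
Condition (a) holds for the standard constructions of \cite{song,lipman,liu,abv}.

We show that the Gaussian example is isolated. A Gaussian term of any size, present during any time interval, forces the eigenvalues of $\nabla T$ to be constant (Theorem~\ref{thm:eigen}). If the source is Gaussian, so is the target (Theorem~\ref{thm:gauss}). Both statements hold in every dimension and for every coupling. For linear interpolants with square-integrable endpoints we obtain a complete classification (Theorem~\ref{thm:linear}). The method also applies to trajectories that are polynomial in time and, for diffusion models, to trajectories in any finite-dimensional space of functions (Theorems~\ref{thm:poly} and~\ref{thm:heat}).

The obstructions of \cite{tsm} come from the topology of sample paths. Ours come from complex analysis. Gaussian noise makes the densities entire, so the change of variables formula extends to complex points. There it prevents the Jacobian determinant from vanishing, except on a set that does not depend on time. This is enough to make the determinant constant in space.

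We do not treat nonlinear interpolants without an additive Gaussian term. The obstructions of \cite{tsm} do apply to such processes, so they are not contained in ours. We also leave open whether, for $d\ge2$ and a non-Gaussian source, the target in Theorem~\ref{thm:eigen} must be an affine image of the source.

Section~\ref{sec:main} contains the statements. The constancy of the Jacobian determinant is established in Section~\ref{sec:jac}, and the theorems are deduced from it in Sections~\ref{sec:p1}--\ref{sec:p3}. A lemma on meromorphic functions is proved in the Appendix.

\section{Main results}\label{sec:main}

All processes have absolutely continuous paths and satisfy $\E\int_0^1|\dot X_t|\,dt<\infty$. Thus $v_t$ is defined $P_t$-almost everywhere, for almost every $t$. We write $\nabla F$ for the Jacobian matrix of a map $F$ and $I_d$ for the identity matrix. Gaussian laws may be degenerate unless the contrary is stated.

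\begin{definition}\label{def}
(1) The process $X$ has a \emph{straight flow} if there is a Borel map $T:\R^d\to\R^d$ such that $\xi_t:=(1-t)X_0+tT(X_0)$ has law $P_t$ for every $t\in[0,1]$ and, for almost every $t$,
\begin{equation}\label{straight}
v_t(\xi_t)=T(X_0)-X_0\qquad\text{almost surely.}
\end{equation}

(2) The process $X$ is \emph{noisy} if
\begin{equation}\label{noisy}
X_t=Y_t+\Gamma_tZ,
\end{equation}
where $Z$ is a standard Gaussian vector in $\R^d$ independent of the process $Y$, and $t\mapsto\Gamma_t$ is a deterministic, absolutely continuous, $d\times d$ matrix function that is invertible for at least one $t$.
\end{definition}

Item (1) follows from \eqref{straightflow} whenever \eqref{flow} is well posed, in particular under the Lipschitz assumption of \cite{tsm}. Item (2) puts no condition on the joint law of $(X_0,X_1)$. It covers the stochastic interpolants $F(t,X_0,X_1)+\gamma_tZ$ of \cite{abv} with $\gamma\not\equiv0$, and flow matching with optimal or minibatch couplings and a positive smoothing parameter \cite{tong}. It also covers $a_tX_0+b_tX_1$ when $X_0$ is a non-degenerate Gaussian vector independent of $X_1$, since the source then plays the role of the noise.

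\begin{theorem}\label{thm:eigen}
Let $X$ be a noisy process with a straight flow. Then $P_0$ has a density $p_0$. There is a connected open set $U$ with $P_0(U)=1$ on which $p_0$ and $T$ have real-analytic versions, with $p_0>0$, and the following hold.
\begin{enumerate}
\item[(1)] The characteristic polynomial of $\nabla T(x)$ does not depend on $x\in U$.
\item[(2)] If $d=1$, or more generally if $T$ is a gradient on $U$, then $T$ is affine on $U$.
\item[(3)] Let $\delta=|\det\nabla T|$. If $\delta=0$, then $P_1$ is singular. If $\delta>0$, then $T$ is injective on $U$, and $P_1$ has a density $p_1$ with $p_1\circ T=p_0/\delta$ on $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $X$ be a noisy process with a straight flow. Suppose that $P_0$ or $P_1$ has a density that equals $e^{-V}$ on a set of positive Lebesgue measure, where $V$ is an entire function on $\C^d$. Then every $P_t$ is Gaussian.

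In particular, if the source is Gaussian, then the target is Gaussian.
\end{theorem}

\begin{remark}
(1) With \eqref{tsmexample}, this determines the absolutely continuous targets that a noisy process with a straight flow can reach from a non-degenerate Gaussian source. They are exactly the non-degenerate Gaussian laws.

(2) Whatever the other endpoint, no such process starts or ends at a uniform law, or at a density $e^{-V}$ with $V$ a polynomial of degree greater than two.

(3) By Theorem~\ref{thm:eigen}(2), the straight flow of a noisy process realizes the quadratic optimal transport map only when that map is affine.

(4) The noise cannot be omitted, by item (1)(a) of the Introduction. Nor can the assumption on $V$: for any integrable $Y$, the process $X_t=(1+t)(Y+Z)$ is noisy and has a straight flow, with $T(x)=2x$.
\end{remark}

\subsection{The case of linear interpolants}

A \emph{linear interpolant} is a process
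\begin{equation}\label{lin}
X_t=a_tX_0+b_tX_1+c_tZ,
\end{equation}
where $X_0,X_1,Z$ are independent and $Z\sim N(0,\Sigma)$ with $\Sigma$ positive definite. The functions $a,b\in C^1([0,1])$ are positive on $(0,1)$, with $a_0=b_1=1$ and $a_1=b_0=0$. The function $c$ is absolutely continuous on $[0,1]$ and $C^1$ on $(0,1)$, with $c_0=c_1=0$. We allow $c\equiv0$.

\begin{theorem}\label{thm:linear}
Let $X$ be a linear interpolant whose endpoints have finite second moments, and suppose that $P_1$ is not a Dirac mass.
\begin{enumerate}
\item[(1)] If $X$ has a straight flow, then $P_0$ and $P_1$ are Gaussian.
\item[(2)] Let $P_i=N(m_i,\Sigma_i)$ with $\Sigma_0,\Sigma_1$ positive definite, and put
\[
G=\Sigma_0^{1/2}\bigl(\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}\bigr)^{1/2}\Sigma_0^{1/2}.
\]
Then $X$ has a straight flow if and only if, for all $t\in[0,1]$,
\begin{align}
a_tm_0+b_tm_1&=(1-t)m_0+tm_1,\label{meancond}\\
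a_t^2\Sigma_0+b_t^2\Sigma_1+c_t^2\Sigma&=(1-t)^2\Sigma_0+t^2\Sigma_1+2t(1-t)G.\label{covcond}
\end{align}
\end{enumerate}
\end{theorem}

The main assertion is (1). Item (2) is a direct computation. Its solution \eqref{tsmexample}, with $\Sigma=G$, and its one-dimensional form are due to \cite{tsm}.

\begin{remark}
Second moments are needed. Let $d=1$ and let $P_0=P_1$ be symmetric stable of index $\beta\in(1,2)$. Take $a_t=\cos^{2/\beta}(\pi t/2)$, $b_t=\sin^{2/\beta}(\pi t/2)$ and $c\equiv0$. Then $P_t=P_0$ for all $t$, so the finite signed measure $v_tP_t$ has zero distributional derivative. Hence $v_t=0$, and the flow is straight with $T=\id$.
\end{remark}

\subsection{The case of curved trajectories}

A solver of higher order can follow polynomial trajectories exactly. For a Gaussian source, allowing them gives no new target.

\begin{theorem}\label{thm:poly}
Let $m\ge2$ and let $X$ be noisy. Assume that, on some open interval $I$ where $\Gamma$ is invertible, $\Gamma$ and the paths of $Y$ are of class $C^m$, with $\E\sup_{t\in I}|Y_t^{(k)}|^m<\infty$ for $1\le k\le m$. Suppose that, for some Borel maps $T_k$,
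\[
\xi_t=X_0+\sum_{k=1}^mt^kT_k(X_0)
\]
has law $P_t$ for every $t$, and that $\dot\xi_t=v_t(\xi_t)$ almost surely for almost every $t$. If $P_0$ is a non-degenerate Gaussian law, then every $P_t$ is Gaussian.
\end{theorem}

For diffusion models we obtain a local statement, with no assumption on the data. Let $\mu$ be a probability measure on $\R^d$ and let $\rho_s$ be the density of $\mu*N(0,sI_d)$. Fix $r>0$, and denote by $x(s;u)$ the solution of the probability flow equation
\begin{equation}\label{pf}
\partial_sx=-\tfrac12\nabla\log\rho_s(x),\qquad x(r;u)=u .
\end{equation}

\begin{theorem}\label{thm:heat}
The following are equivalent.
\begin{enumerate}
\item[(a)] The measure $\mu$ is Gaussian.
\item[(b)] There are an open interval $I\ni r$, a set $A\subset\R^d$ of positive Lebesgue measure and a finite-dimensional space of functions on $I$ that contains all the coordinates of $x(\cdot\,;u)$, for all $u\in A$.
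\end{enumerate}
\end{theorem}

\begin{remark}
If $X_1\sim\mu$, the trajectories of the flow of $a_tZ+b_tX_1$ are the curves $b_t\,x(a_t^2/b_t^2;u)$. Condition (b) is therefore unaffected by the choice of a schedule with strictly monotone signal-to-noise ratio. For non-Gaussian data, no such schedule makes the trajectories straight or polynomial, even on a short time interval. Likewise, no multistep formula
\[
x(s)=\sum_{j=1}^k\bigl(\alpha_j(s)x(s_j)+\beta_j(s)\dot x(s_j)\bigr),
\]
with scalar or matrix coefficients common to all trajectories, is exact for all $s$ in an interval.
\end{remark}

\section{Flows whose Jacobian determinant is constant}\label{sec:jac}

Let $p$ be an entire function on $\C^d$ that is positive on $\R^d$. Put
\[
\Omega_p=\{z\in\C^d:p(z)\ne0\},\qquad \M_p=\{h/p^k:\ h\text{ entire},\ k\ge0\}.
\]
The algebra $\M_p$ is stable under differentiation. The open set $\Omega_p$ is connected and contains $\R^d$. Consequently, a holomorphic function on $\Omega_p$ that vanishes on a subset of $\R^d$ of positive Lebesgue measure vanishes identically. We call this the identity principle.

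\begin{theorem}\label{thm:key}
Let $I$ be an open interval and $r\in I$. Let
\[
\Phi_t=\sum_{j=1}^n\alpha_j(t)F_j,\qquad t\in I,
\]
where the $\alpha_j$ are real-analytic on $I$, $F_j\in\M_p^d$ and $\Phi_r=\id$. Suppose that, for uncountably many $t\in I$, there is an entire function $q_t$ such that
\begin{equation}\label{cov}
q_t(\Phi_t(x))\det\nabla\Phi_t(x)=p(x)
\end{equation}
on a non-empty open subset of $\R^d$. Then, for every $t\in I$, $\det\nabla\Phi_t$ is constant on $\Omega_p$.
\end{theorem}

The proof uses the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:sep}
Let $J(t,z)=\sum_{i=1}^N\beta_i(t)f_i(z)$, with $\beta_i$ real-analytic on $I$ and $f_i\in\M_p$. Suppose that $J(r,\cdot)\equiv1$ and that $J(t,\cdot)$ has no zero in $\Omega_p$ for uncountably many $t$. Then $J(t,z)$ does not depend on $z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
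Since $q_t$ is entire, both sides of \eqref{cov} are holomorphic on $\Omega_p$. By the identity principle, \eqref{cov} holds throughout $\Omega_p$. Its right-hand side does not vanish there, so neither does $J(t,z):=\det\nabla\Phi_t(z)$. Expanding the determinant shows that $J$ has the form required by Lemma~\ref{lem:sep}.
\end{proof}

The next lemma provides the entire functions to which Theorem~\ref{thm:key} will be applied. The end of its proof is the classical growth argument from Cram\'er's theorem \cite{cramer}.

\begin{lemma}\label{lem:entire}
Let $g$ be the density of $N(0,C)$, with $C$ positive definite, extended to $\C^d$. Let $Y$ be a random vector and $p(z)=\E\,g(z-Y)$.
\begin{enumerate}
\item[(1)] The function $p$ is entire and positive on $\R^d$. If $W$ is an integrable random vector and $L$ is a matrix, then $z\mapsto\E[(W+L(z-Y))g(z-Y)]$ is entire.
\item[(2)] If $p=e^h$ on $\Omega_p$ for some $h$ holomorphic on $\Omega_p$, then $p$ is a Gaussian density.
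\end{enumerate}
\end{lemma}

\begin{proof}
For $z=x+iy$ we have
\begin{equation}\label{modulus}
|g(z-Y)|=g(x-Y)\,e^{y\cdot C^{-1}y/2}.
\end{equation}
For $z$ in a compact set, the two integrands are thus bounded by a constant multiple of $1+|W|$. This proves (1).

For (2), suppose that $p(z_0)=0$, and restrict $p$ to the complex line through $0$ and $z_0$. As $p(0)>0$, the point $z_0$ is an isolated zero of the restriction. The restriction has a holomorphic logarithm on a punctured disc around $z_0$, which contradicts the argument principle. Hence $\Omega_p=\C^d$ and $h$ is entire. By \eqref{modulus}, $\operatorname{Re}h(z)\le K(1+|z|^2)$ for some $K$. The Borel--Carath\'eodory inequality, applied on complex lines through $0$, shows that $h$ is a polynomial of degree at most two. Since $p$ is a probability density, it is Gaussian.
\end{proof}

We also need two elementary facts about real maps.

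\begin{lemma}\label{lem:maps}
\textup{(1)} Let $\Phi:\R^d\to\R^d$ be a smooth map with constant Jacobian determinant $J$. If $\Phi$ is injective on a set of full Lebesgue measure, then $J\neq0$ and $\Phi$ is injective.

\textup{(2)} Let $F$ be a smooth map from a connected open subset of $\R^d$ to $\R^d$. If $\nabla F$ is symmetric and has a constant characteristic polynomial, then $F$ is affine.
\end{lemma}

\begin{proof}
(1) Let $A$ be the set of full measure. If $J=0$, the maximal rank $k<d$ of $\nabla\Phi$ is attained on an open set. By the constant rank theorem, there are local coordinates in which $\Phi$ depends only on the first $k$ variables. By Fubini's theorem, $A$ contains two points with the same first $k$ coordinates, a contradiction.

So $\Phi$ is a local diffeomorphism. If $\Phi(x)=\Phi(x')$ with $x\ne x'$, then disjoint neighbourhoods of $x$ and $x'$ are mapped diffeomorphically onto the same open set. Almost every point of that set has both preimages in $A$, again a contradiction.

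(2) Put $H=\nabla F$. By symmetry, $\Delta F_i=\partial_i\operatorname{tr}H=0$, so the entries of $H$ are harmonic. The function $\sum_{i,j}H_{ij}^2=\operatorname{tr}H^2$ is constant. Its Laplacian is $2\sum_{i,j}|\nabla H_{ij}|^2$, so $H$ is constant.
\end{proof}

\section{Proofs of Theorems \ref{thm:eigen} and \ref{thm:gauss}}\label{sec:p1}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
\emph{Step 1: the velocity is meromorphic.}
By continuity, $\Gamma_t$ is invertible on an open interval $I\subset(0,1)$. Let $I'$ be the set of $t\in I$ such that \eqref{straight} holds, $\E|\dot Y_t|<\infty$, and $\dot X_t=\dot Y_t+\dot\Gamma_tZ$ almost surely. By Fubini's theorem, $I'$ has full measure in $I$.

For $t\in I'$, let $g_t$ be the density of $\Gamma_tZ$ and put
\begin{equation}\label{pN}
p_t(z)=\E\,g_t(z-Y_t),\qquad
N_t(z)=\E\bigl[\bigl(\dot Y_t+\dot\Gamma_t\Gamma_t^{-1}(z-Y_t)\bigr)g_t(z-Y_t)\bigr].
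\end{equation}
Conditioning on $Y$, we see that $p_t$ is the density of $X_t$, and that $\E[f(X_t)\dot X_t]=\int fN_t\,dx$ for every bounded Borel function $f$. We may therefore take $v_t=N_t/p_t$. By Lemma~\ref{lem:entire}(1), $v_t\in\M_{p_t}^d$.

For $r\in I'$ and $t\in\R$, set $\Phi_{r,t}=\id+(t-r)v_r$. By \eqref{straight},
\begin{equation}\label{transition}
\xi_t=\Phi_{r,t}(\xi_r)\quad\text{almost surely},\qquad r\in I',\ t\in[0,1].
\end{equation}

\emph{Step 2: the Jacobian determinant is constant.}
Let $r,t\in I'$. Using \eqref{transition} twice and the positivity of $p_r$, we get $\Phi_{t,r}\circ\Phi_{r,t}=\id$ almost everywhere on $\R^d$. By continuity, this holds everywhere. Thus $\Phi_{r,t}$ is an injective local diffeomorphism of $\R^d$ that maps $P_r$ to $P_t$, and
\[
p_t(\Phi_{r,t}(x))\,|\det\nabla\Phi_{r,t}(x)|=p_r(x),\qquad x\in\R^d .
\]
The determinant has a constant sign, so \eqref{cov} holds with $p=p_r$ and $q_t=\pm p_t$.

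Fix $r\in I'$ and write $\Phi_t=\Phi_{r,t}$. Theorem~\ref{thm:key}, applied on the interval $\R$, shows that
\begin{equation}\label{Jconst}
\det\nabla\Phi_t(x)=J(t),\qquad t\in\R,\ x\in\R^d,
\end{equation}
for some function $J$.

\emph{Step 3: the source.}
Almost surely, $\xi_r$ is a Borel function of $X_0=\Phi_0(\xi_r)$. Hence $\Phi_0$ is injective on a set of full Lebesgue measure. By Lemma~\ref{lem:maps}(1), $J(0)\ne0$ and $\Phi_0$ is a real-analytic diffeomorphism of $\R^d$ onto a connected open set $U$. It follows that $P_0(U)=1$ and that $P_0$ has a density $p_0$ with
\begin{equation}\label{p0}
p_r=|J(0)|\;p_0\circ\Phi_0 .
\end{equation}

\emph{Step 4: the map $T$.}
By \eqref{transition}, $T=\Phi_1\circ\Phi_0^{-1}$ almost everywhere on $U$. We use this version. Since $\Phi_t=(1-t)\Phi_0+t\Phi_1$, equation \eqref{Jconst} gives
\[
\det\bigl((1-t)I_d+t\nabla T(x)\bigr)=J(t)/J(0),\qquad t\in\R,\ x\in U .
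\]
This proves (1). Item (2) follows from Lemma~\ref{lem:maps}(2).

\emph{Step 5: the target.}
If $J(1)=0$, then $P_1$ is carried by $\Phi_1(\R^d)$, which is a null set by Sard's theorem.

Suppose that $J(1)\neq0$. For almost every $t\in(0,1)$, \eqref{straight} gives $\xi_r=\xi_t+(r-t)v_t(\xi_t)$ almost surely. For these $t$, the map $\Phi_t$ is injective on a set of full measure, hence injective by Lemma~\ref{lem:maps}(1). Assume that $\Phi_1(x)=\Phi_1(x')=y$ with $x\ne x'$. By the implicit function theorem, for all $t$ close to $1$ the equation $\Phi_t(u)=y$ has one solution near $x$ and another near $x'$. This is impossible. So $\Phi_1$ is an injective local diffeomorphism, and $P_1$ has a density $p_1$ with
\begin{equation}\label{p1}
p_r=|J(1)|\;p_1\circ\Phi_1 .
\end{equation}
Item (3) follows from \eqref{p0} and \eqref{p1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
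Let $i\in\{0,1\}$ be such that the density of $P_i$ equals $e^{-V}$ on a Borel set $A$ of positive measure. Fix $r\in I'$ and keep the notation above. We have $J(i)\ne0$, by Step 3 if $i=0$ and by Step 5 if $i=1$. Since $P_i(A)>0$, the set $\Phi_i^{-1}(A)$ has positive Lebesgue measure. By \eqref{p0} or \eqref{p1},
\[
p_r=|J(i)|\exp(-V\circ\Phi_i)
\]
almost everywhere on that set. The function $V\circ\Phi_i$ is holomorphic on $\Omega_{p_r}$, so this equality extends to $\Omega_{p_r}$. By Lemma~\ref{lem:entire}(2), $P_r$ is Gaussian. This holds for every $r\in I'$.

The coefficients of the polynomial $t\mapsto\xi_t$ are linear combinations of finitely many of the Gaussian vectors $\xi_r$, $r\in I'$. They thus have moments of all orders. For $\theta\in\R^d$ and $k\ge3$, the $k$th cumulant of $\theta\cdot\xi_t$ is a polynomial in $t$ that vanishes on $I'$, hence for all $t$. A Gaussian law is determined by its moments, so every $P_t$ is Gaussian.

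Finally, a Gaussian source has a density by Theorem~\ref{thm:eigen}, and therefore satisfies the assumption with a quadratic $V$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:p2}

Invertible linear changes of variables preserve straightness and the form \eqref{lin}.

\medskip\noindent\emph{Item (1).}
We may assume that $\Sigma=I_d$. Let $f$ be a smooth, compactly supported vector field. By \eqref{straight} and the definition of $v_t$, for almost every $t$,
\[
\E[f(\xi_t)\cdot(T(X_0)-X_0)]=\E[f(X_t)\cdot v_t(X_t)]=\E[f(X_t)\cdot\dot X_t].
\]
A Gaussian integration by parts turns this into
\begin{equation}\label{weak}
\E[f(\xi_t)\cdot(T(X_0)-X_0)]=\E[f(X_t)\cdot(\dot a_tX_0+\dot b_tX_1)]+c_t\dot c_t\,\E\dv f(X_t).
\end{equation}
Both sides are continuous on $(0,1)$, so \eqref{weak} holds for all $t\in(0,1)$. As $t\to0$, the three expectations converge by dominated convergence.

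There is an $f$ with $\E\dv f(X_0)\ne0$, since otherwise $P_0$ would be a multiple of Lebesgue measure. Using this $f$ in \eqref{weak}, we find that $c_t\dot c_t$ has a finite limit $\kappa$. As $c_t^2=2\kappa t+o(t)$, we have $\kappa\ge0$. Put $\lambda=1+\dot a_0$ and $w=\dot b_0\,\E X_1$. By the independence of $X_0$ and $X_1$, the limit of \eqref{weak} reads
\begin{equation}\label{limit}
\E\bigl[f(X_0)\cdot(T(X_0)-\lambda X_0-w)\bigr]=\kappa\,\E\dv f(X_0)\qquad\text{for all }f .
\end{equation}

Suppose first that $\kappa>0$. Then $c\not\equiv0$, so $X$ is noisy and Theorem~\ref{thm:eigen} applies. Taking $f$ supported in $U$ in \eqref{limit} gives
\[
T(x)=\lambda x+w-\kappa\nabla\log p_0(x),\qquad x\in U .
\]
Thus $T$ is a gradient, and it is affine by Theorem~\ref{thm:eigen}(2). It follows that $\log p_0$ is a polynomial on $U$. By Theorem~\ref{thm:gauss}, $P_0$ and $P_1$ are Gaussian.

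Suppose now that $\kappa=0$. Then $T(X_0)=\lambda X_0+w$ almost surely, and $\lambda\ne0$ because $P_1$ is not a Dirac mass. It suffices to prove that $\eta=\theta\cdot(X_0-\E X_0)$ is Gaussian for each $\theta\in\R^d$. We may assume that its variance $\sigma^2$ is positive. Since $\xi_{1/2}$ and $X_{1/2}$ have the same law,
\[
\frac{1+\lambda}{2}\,\eta\overset{d}{=}a_{1/2}\,\eta'+\lambda b_{1/2}\,\eta''+c_{1/2}\,\theta\cdot Z,
\]
where $\eta',\eta''$ are copies of $\eta$ and the three terms are independent. Comparing variances, we see that $\lambda\ne-1$ and that
\[
\eta\overset{d}{=}k'\eta'+k''\eta''+\zeta,\qquad k'k''\ne0,\qquad k'^2+k''^2\le1,
\]
with $\zeta$ an independent centred Gaussian variable.

We conclude as in P\'olya's characterization of the normal law \cite{polya}. After $n$ iterations, $\eta$ has the law of $\sum_jk_{n,j}\eta_j+\zeta_n$. Here the $2^n$ copies $\eta_j$ of $\eta$ and the centred Gaussian variable $\zeta_n$ are independent, $\sum_jk_{n,j}^2\le1$, and
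\[
\max_j|k_{n,j}|\le\max(|k'|,|k''|)^n\longrightarrow0 .
\]
The total variance is $\sigma^2$, and $\log\E e^{iu\eta}=-\sigma^2u^2/2+o(u^2)$ as $u\to0$. Letting $n\to\infty$ gives $\E e^{iu\eta}=e^{-\sigma^2u^2/2}$ for all $u$.

\medskip\noindent\emph{Item (2).}
After the change of variables $x\mapsto\Sigma_0^{-1/2}x$, we have $\Sigma_0=I_d$ and $G=\Sigma_1^{1/2}$. Let $m_t$ and $C_t$ be the left-hand sides of \eqref{meancond} and \eqref{covcond}. Then $P_t=N(m_t,C_t)$, the matrix $C_t$ is positive definite on $[0,1]$, and
\[
v_t(x)=\dot m_t+\tfrac12\dot C_tC_t^{-1}(x-m_t).
\]
The unique flow of this field is $x\mapsto m_t+M_t(x-m_0)$, where $\dot M_t=\frac12\dot C_tC_t^{-1}M_t$ and $M_0=I_d$.

If the flow is straight, then $m_t$ is affine in $t$, $M_t=(1-t)I_d+tS$ for some matrix $S$, and $C_t=M_tM_t^{\top}$. The matrix $\dot M_tM_t^\top=\frac12\dot C_t$ is symmetric. Taking $t=0$ shows that $S$ is symmetric. As $M_t$ is invertible on $[0,1]$, $S$ is positive definite. Since $S^2=\Sigma_1$, we get $S=G$, which gives \eqref{meancond} and \eqref{covcond}.

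Conversely, \eqref{covcond} says that $C_t=((1-t)I_d+tG)^2$. Then $M_t=(1-t)I_d+tG$, and by \eqref{meancond} the flow is straight with $T(x)=m_1+G(x-m_0)$.\qed

\section{Proofs of Theorems \ref{thm:poly} and \ref{thm:heat}}\label{sec:p3}

In both proofs we use the derivatives of a velocity field $v$ along its own trajectories. They are defined by
\begin{equation}\label{material}
w_0(t,z)=z,\qquad w_{k+1}=\partial_tw_k+(\nabla w_k)\,v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Differentiate the integrands in \eqref{pN} at most $m-1$ times in $t$. By \eqref{modulus}, the results are bounded, locally uniformly in $(t,z)\in I\times\C^d$, by a constant multiple of the integrable variable
\[
\Bigl(1+\max_{1\le k\le m}\sup_{t\in I}|Y_t^{(k)}|\Bigr)^m.
\]
Thus $p_t(z)$ and $N_t(z)$ have $m-1$ derivatives in $t$, which are continuous in $(t,z)$ and entire in $z$. It follows that $w_k(r,\cdot)\in\M_{p_r}^d$ for $r\in I$ and $k\le m$.

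By Fubini's theorem and continuity, almost surely $\dot\xi_t=v_t(\xi_t)$ for all $t\in I$. Differentiating gives $\xi_r^{(k)}=w_k(r,\xi_r)$. Taylor's formula then yields \eqref{transition}, with $I'=I$ and
\[
\Phi_{r,t}=\sum_{k=0}^m\frac{(t-r)^k}{k!}\,w_k(r,\cdot).
\]

Steps 2 and 3 of Section~\ref{sec:p1} use only \eqref{transition}, the fact that $\Phi_{r,t}$ is a polynomial in $t$ with coefficients in $\M_{p_r}^d$ and $\Phi_{r,r}=\id$, and the fact that $\xi_r$ is a function of $X_0$. So \eqref{p0} holds. The proof of Theorem~\ref{thm:gauss} with $i=0$ now applies without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
If $\mu=N(m,C)$, then
\[
x(s;u)=m+(C+sI_d)^{1/2}(C+rI_d)^{-1/2}(u-m).
\]
Its coordinates lie in the span of $1$ and the functions $\sqrt{s+\lambda_j}$, where the $\lambda_j$ are the eigenvalues of $C$. So (a) implies (b).

Assume (b). The function $\rho_s(z)$ is holomorphic on $\{\operatorname{Re}s>0\}\times\C^d$, because its Gaussian integrand is locally uniformly bounded there. Hence $v_s=-\nabla\rho_s/(2\rho_s)$ is real-analytic on $(0,\infty)\times\R^d$, and the functions \eqref{material} satisfy $w_k(r,\cdot)\in\M_{\rho_r}^d$ for all $k$. Choose a ball $B$ centred at a density point of $A$. After shrinking $B$ and $I$, the map $\Phi_s(u):=x(s;u)$ is defined and real-analytic on $I\times B$, and $A\cap B$ has positive measure.

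Let $\mathcal W$ be the span of the coordinates of $s\mapsto\Phi_s(u)$, for $u\in A\cap B$. This is a finite-dimensional space of real-analytic functions on $I$. The functionals $f\mapsto f^{(k)}(r)$ separate its points. Some of them, of orders $k_1,\dots,k_n$, therefore form a basis of its dual. Let $\alpha_1,\dots,\alpha_n\in\mathcal W$ be the dual basis. Since $\partial_s^k\Phi_s(u)|_{s=r}=w_k(r,u)$, we have
\[
\Phi_s(u)=\sum_{j=1}^n\alpha_j(s)\,w_{k_j}(r,u),\qquad s\in I,
\]
first for $u\in A\cap B$, and then for all $u\in B$ by analyticity. This formula extends $\Phi_s$ to $\Omega_{\rho_r}$.

The heat equation reads $\partial_s\rho_s+\dv(\rho_sv_s)=0$. By Liouville's formula,
\[
\rho_s(\Phi_s(u))\det\nabla\Phi_s(u)=\rho_r(u),\qquad s\in I,\ u\in B.
\]
Theorem~\ref{thm:key} shows that $\det\nabla\Phi_s$ is constant in space. Its derivative in $s$ at $s=r$ is $\dv v_r=-\frac12\Delta\log\rho_r$. Hence $\Delta\log\rho_r$ is constant on $B$, and by analyticity on $\R^d$.

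For a suitable constant $\kappa$, the function $h=\log\rho_r+\kappa|x|^2$ is harmonic on $\R^d$. As $\rho_r$ is bounded, $h\le K(1+|x|^2)$ for some $K$. The mean value property gives $\int_{|x|<R}|h|\,dx=O(R^{d+2})$, and the interior estimates for harmonic functions show that all third derivatives of $h$ vanish. So $\rho_r$ is a Gaussian density. The characteristic function $\widehat\mu(\theta)=\widehat\rho_r(\theta)e^{r|\theta|^2/2}$ is then the exponential of a polynomial of degree at most two, and $\mu$ is Gaussian.
\end{proof}

\section*{Appendix}

We use the following theorem of Borel \cite{borel} (see also \cite[Chapter VII]{lang}): \emph{entire functions on $\C$ without zeros, no two of which are proportional, are linearly independent over $\C$.}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $S$ be the uncountable set of $t$ for which $J(t,\cdot)$ has no zero in $\Omega_p$. Fix distinct points $z_1,z_2\in\Omega_p$, and restrict all functions to the complex line through them. The zeros of $p$ on this line form a discrete set $E$. The $f_i$ are meromorphic on the line, with poles in $E$.

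For $e\in E$, write the Laurent expansion
\[
J(t,z)=\sum_kc_{e,k}(t)(z-e)^k.
\]
Each $c_{e,k}$ is a linear combination of the $\beta_i$, and so is analytic on $I$. It is identically zero for $k$ below some bound, and $c_{e,0}(r)=1$. Let $k_e$ be the least $k$ with $c_{e,k}\not\equiv0$. The zeros of all the functions $c_{e,k_e}$, $e\in E$, form a countable set. Removing them from $S$ leaves an uncountable set $S'$.

For $t\in S'$, the function $J(t,\cdot)$ has order exactly $k_e$ at each $e\in E$, and no other zero or pole. Fix $t_1\in S'$. The quotients $J(t,\cdot)/J(t_1,\cdot)$, $t\in S'$, are then entire functions without zeros. They belong to a space of dimension at most $N$. By Borel's theorem, they fall into at most $N$ classes of proportional functions.

One of these classes corresponds to uncountably many values of $t$. For these values, $J(t,z_1)=\gamma J(t,z_2)$ with a constant $\gamma$ that does not depend on $t$. By analyticity, this equality holds for all $t\in I$. Taking $t=r$ gives $\gamma=1$.
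\end{proof}

\begin{thebibliography}{99}
\bibitem{abv} Albergo, M.S., Boffi, N.M. and Vanden-Eijnden, E. (2023). Stochastic interpolants: A unifying framework for flows and diffusions. arXiv:2303.08797.
\bibitem{borel} Borel, \'E. (1897). Sur les z\'eros des fonctions enti\`eres. \emph{Acta Math.} \textbf{20} 357--396.
\bibitem{cramer} Cram\'er, H. (1936). \"Uber eine Eigenschaft der normalen Verteilungsfunktion. \emph{Math. Z.} \textbf{41} 405--414.
\bibitem{lang} Lang, S. (1987). \emph{Introduction to Complex Hyperbolic Spaces}. New York: Springer.
\bibitem{lipman} Lipman, Y., Chen, R.T.Q., Ben-Hamu, H., Nickel, M. and Le, M. (2022). Flow matching for generative modeling. arXiv:2210.02747.
\bibitem{liu} Liu, X., Gong, C. and Liu, Q. (2022). Flow straight and fast: Learning to generate and transfer data with rectified flow. arXiv:2209.03003.
\bibitem{mccann} McCann, R.J. (1997). A convexity principle for interacting gases. \emph{Adv. Math.} \textbf{128} 153--179.
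\bibitem{pham} Pham, T., Roy, S., Rinaldo, A. and Sarkar, P. (2026). Setting things straight: On the straightness and non-straightness of two-step rectified flow. arXiv:2610.36090.
\bibitem{polya} P\'olya, G. (1923). Herleitung des Gau\ss schen Fehlergesetzes aus einer Funktionalgleichung. \emph{Math. Z.} \textbf{18} 96--108.
\bibitem{song} Song, Y., Sohl-Dickstein, J., Kingma, D.P., Kumar, A., Ermon, S. and Poole, B. (2020). Score-based generative modeling through stochastic differential equations. arXiv:2011.13456.
\bibitem{tong} Tong, A., Fatras, K., Malkin, N., Huguet, G., Zhang, Y., Rector-Brooks, J., Wolf, G. and Bengio, Y. (2023). Improving and generalizing flow-based generative models with minibatch optimal transport. arXiv:2302.00482.
\bibitem{tm} Tsimpos, P. and Marzouk, Y. (2025). An Eulerian perspective on straight-line sampling. arXiv:2510.11657.
\bibitem{tsm} Tsimpos, P., Sharp, D. and Marzouk, Y. (2026). One-step generative flows from unpaired data: Existence and obstructions. arXiv:2604.15439. Also circulated as \emph{One-shot generative flows: Existence and obstructions}.
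\end{thebibliography}

\end{document}
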